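\documentclass[12pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[A pigeonhole proof of the Comte--Miller bound]
{A pigeonhole proof of the Comte--Miller bound for oscillatory curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G50; Secondary 11J81}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Comte and Miller
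on rational points of bounded height on transcendental curves with a slow
parametrization. The pigeonhole principle yields an integer polynomial
vanishing at some of the rational points of a short arc, and Rolle's
theorem shows that it vanishes at the others. The proof uses no
determinant, Taylor expansion or complex analysis, and it lowers one of
the exponents. Logarithmic spirals and solutions of Euler equations serve
as examples.
\end{abstract}

\maketitle

\section{Introduction}

Write the coordinates of a point of $\QQ^2$ in lowest terms. The largest
absolute value of a numerator or denominator that occurs is the
{\bf height} of the point. Given $\varGamma\subset\RR^2$ and $T\ge1$, we
denote by $\varGamma(\QQ,T)$ the set of rational points of $\varGamma$
whose height does not exceed $T$. Put $\log_+x=\max(1,\log x)$. If
$\#\varGamma(\QQ,T)=O(\log_+^\beta T)$ for some $\beta\ge 0$, then
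$\varGamma$ is said to have {\bf finite order}, and its order is at most
$\beta$.

Which transcendental curves have finite order? For compact analytic arcs,
the method of Bombieri and Pila~\cite{BP} gives the bound $O(T^\epsilon)$
for each $\epsilon>0$, and Pila and Wilkie~\cite{PW} carried this over to
o-minimal structures. Finite order can fail in this generality (see
Surroca~\cite{Su}). It does hold, by Pila~\cite{Pi}, for an arc that has
a mild parametrization and meets each algebraic curve in a number of
points polynomial in the degree.

Comte and Miller~\cite{CM} extended the latter result to non-compact
curves, which may oscillate infinitely often. They call a parametrization
$\gamma=(f,g)\colon[a,+\infty[\,\to\RR^2$ of $\varGamma$ {\bf slow} when
$f$ converges at infinity and
\[
\frac{\abs{f^{(p)}(x)}}{p!},\ \frac{\abs{g^{(p)}(x)}}{p!}
\le\Bigl(Ap^B\frac{\log^Cx}{x}\Bigr)^p\qquad(x\ge a>1,\ p\ge0).
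\]
Suppose that the parameters of the points of $\varGamma(\QQ,T)$ are at
most $\varphi(T)$, and that no algebraic curve of degree at most $d$
contains more than $\cB(x,d)$ points of $\gamma([a,x])$. Their main
result \cite[Theorem~2.20]{CM} is that $\gamma([e^C,+\infty[)$ has at most
\begin{equation}\label{eq:CM}
\alpha(A,B,C)\,\log_+^{2(B+C)}(T)\,\log^{C+1}(\varphi(T))\,
\cB(\varphi(T),\log_+T)
\end{equation}
rational points of height at most $T$. It includes two criteria for
$\varGamma$ to have finite order.

Our purpose is to prove this theorem more simply. The precise statement
will be given as Theorem~\ref{thm:main}. It applies to the whole curve,
and has $2B$ where \eqref{eq:CM} has $2(B+C)$. The following two families
of curves, for which \cite[Propositions~1.3 and~1.4]{CM} give order at
most $9$, illustrate the argument.

\begin{prop}\label{prop:spiral}
For real $\omega\ne0$, the logarithmic spiral
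$\mathbb S_\omega=\{(e^t\cos\omega t,\,e^t\sin\omega t):t\in\RR\}$
has order at most $3$.
\end{prop}

\begin{prop}\label{prop:euler}
For real $\omega\ne0$, the graph of a nonzero real solution of
$x^2y''+xy'+\omega^2y=0$ on $]0,+\infty[$ has order at most $3$.
\end{prop}

The difficulty in proving \eqref{eq:CM} is to place all the rational
points of height at most $T$ of a short arc on one algebraic curve of
degree $d\approx\log T$. Three methods are in use for statements of this
kind.

The first, followed in \cite{Pi} and \cite{CM}, is the determinant method
of \cite{BP} (see Bloom and Lichtman~\cite{BL} for a recent account). It
needs a mean value theorem for determinants, an estimate for a
determinant formed from derivatives of many orders, and a rank argument
to recover the curve. The second is due to Wilkie~\cite{Wi} (see also
Habegger~\cite{Ha}, Binyamini, Novikov and Zak~\cite{BNZ}, and Binyamini,
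Carmon and Novikov~\cite{BCN}). There an approximate Thue--Siegel lemma
for real linear forms gives a polynomial $P$ for which many Taylor
coefficients of $P\circ\gamma$ are small, and one then estimates both the
Taylor polynomial and the remainder. The third, which is the closest to
ours, is that of Masser \cite[Proposition~2]{Ma}. He makes $P$ vanish at
some of the points by Siegel's lemma, and reaches the others by complex
analysis. This requires holomorphic functions, whereas a slow function
with $B>0$ need not be analytic.

We work with a single quantity, the integer obtained by clearing
denominators in $P(z)$, where $z$ is a rational point of the arc. Counting
its possible values produces a polynomial $P$ vanishing at
$k\approx d^2/4$ of the points. Then $P\circ\gamma$ has $k$ zeros, so
Rolle's theorem bounds it in terms of its $k$th derivative alone. The same
integer therefore has absolute value less than $1$ at the remaining
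points, and is zero. This is Lemma~\ref{lem:arc}. It replaces
\cite[Lemmas~2.1, 2.10, 2.11 and Propositions~2.12, 2.13]{CM}, and leaves
no constants to be estimated afterwards as functions of $d$.

The ingredients are classical. Constructing a polynomial at some points
and extrapolating to others is Schneider's method in transcendence theory
(see Waldschmidt~\cite{Wa}, and \cite{Su}, \cite{Ma} for auxiliary
polynomials in counting problems). Rolle's theorem was used in place of
the maximum principle in transcendence proofs by Gelfond (see
\cite{GL}), and it also underlies the determinant estimate of \cite{BP}.
The choice $d\approx\log T$ is taken from \cite{Pi}, and the subdivision
of the half-line is a simplified form of the one in \cite{CM}. Our
contribution is to observe that one real-variable extrapolation suffices
for the whole theorem.

\section{Rational points on slow curves.}

By an algebraic curve of degree at most $d$ we mean the zero set of a
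nonzero polynomial of $\RR[X,Y]$ of degree at most $d$. For a smooth map
$\gamma=(f,g)$ from an interval to $\RR^2$, we write $\varGamma$ for its
image and $\varGamma_I$ for the set of points $\gamma(x)$ with $x\in I$.
We begin with a single arc.

\begin{lemm}\label{lem:arc}
Let $d\ge1$ and $K\ge6$ be integers, let $I$ be an interval of length at
most $L$, and let $\gamma=(f,g)\colon I\to\RR^2$ be smooth. Suppose that
for $h\in\{f,g\}$,
\begin{equation}\label{eq:short}
L^p\,\frac{\abs{h^{(p)}(x)}}{p!}\le K^{d-32p}
\qquad(x\in I,\ 0\le p\le d^2).
\end{equation}
Then $\varGamma_I(\QQ,K^d)$ lies on one algebraic curve of degree at most
$d$.
\end{lemm}

\begin{proof}
Put $S=\varGamma_I(\QQ,K^d)$, $W=K^{d^2}$ and $k=\lceil d^2/4\rceil$. The
number $\mu=(d+1)(d+2)/2$ of monomials of degree at most $d$ satisfies
\[
2k\le\frac{d^2+3}{2}<\mu\le\frac{6^d}{2}\le\frac W2 .
\]
For $z=(r/s,r'/s')\in S$, written in lowest terms with $s,s'>0$, put
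$q(z)=(ss')^d\le W^2$. If $P=\sum_{i+j\le d}c_{ij}X^iY^j$ has integer
coefficients with $\abs{c_{ij}}<W^3$, then
\[
q(z)P(z)=\sum_{i+j\le d}c_{ij}\,r^is^{d-i}(r')^j(s')^{d-j}
\]
is an integer of absolute value less than $\mu W^5\le W^6/2$. There are
at most $W^6$ such integers.

Choose $k$ distinct points of $S$, or all of them if there are fewer. There
are $W^{3\mu}>W^{6k}$ polynomials of degree at most $d$ with coefficients
in $\{0,\dots,W^3-1\}$, so two of them agree at all the chosen points.
Their difference $P$ is nonzero, has coefficients of absolute value less
than $W^3$, and vanishes at the chosen points.

Let $z=\gamma(x)$ be any other point of $S$. We show that $P(z)=0$. The
function $F=P\circ\gamma$ vanishes at parameters $x_1,\dots,x_k\in I$ of
the chosen points, and $x,x_1,\dots,x_k$ are distinct. Take $c\in\RR$ such
that $F(t)-c\prod_j(t-x_j)$ vanishes at $t=x$ as well. By Rolle's theorem,
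its $k$th derivative vanishes at some $\xi\in I$. Thus
$c=F^{(k)}(\xi)/k!$, and
\[
\abs{P(z)}=\abs{F(x)}\le L^k\,\frac{\abs{F^{(k)}(\xi)}}{k!}.
\]
Each monomial $f^ig^j$ of $F$ is a product $h_1\cdots h_d$ of functions
from $\{1,f,g\}$, all of which satisfy \eqref{eq:short}. By Leibniz's
rule,
\[
L^k\,\frac{(f^ig^j)^{(k)}}{k!}
=\sum_{p_1+\dots+p_d=k}\ \prod_{m=1}^d L^{p_m}\frac{h_m^{(p_m)}}{p_m!}.
\]
Since $d^2/4\le k\le d^2$, this sum has
$\binom{k+d-1}{k}\le2^{k+d}\le W$ terms, each of absolute value at most
$K^{d^2-32k}\le W^{-7}$. Hence
\[
\abs{q(z)P(z)}\le W^2\cdot\mu W^3\cdot W^{-6}=\mu/W<1 .
\]
As $q(z)P(z)$ is an integer, $P(z)=0$.
\end{proof}

Slowness is what makes \eqref{eq:short} hold between consecutive terms of
a geometric progression.

\begin{defn}\label{def:slow}
Let $A,D\ge1$ and $B,C\ge0$. A smooth map $\gamma=(f,g)$ on an interval
$J\subset[1,+\infty[$ is {\bf slow}, with data $A,B,C,D$, if for
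$h\in\{f,g\}$,
\[
\frac{\abs{h^{(p)}(x)}}{p!}\le D\Bigl(Ap^B\frac{\log_+^Cx}{x}\Bigr)^p
\qquad(x\in J,\ p\ge0).
\]
For $p=0$ the right-hand side is read as $D$.
\end{defn}

\begin{remark}\label{rem:def}
From now on the word has this wider meaning. A parametrization that is
slow in the sense of \cite[Definition~2.2]{CM}, recalled in the
introduction, is slow with data $\max(1,A),B,C,1$.
\end{remark}

\begin{prop}\label{prop:cover}
Let $\gamma$ be slow on $[a,b]$ with data $A,B,C,D$, and let $d\ge1$ and
$K\ge6$ be integers with $D\le K^d$. Then $\varGamma_{[a,b]}(\QQ,K^d)$ is
covered by at most
\[
3AK^{32}d^{2B}\log_+^{C+1}b
\]
algebraic curves of degree at most $d$.
\end{prop}

\begin{proof}
Put $\delta=(AK^{32}d^{2B}\log_+^Cb)^{-1}\le1$, and cut $[a,b]$ at the
powers of $1+\delta$. Since $\log(1+\delta)\ge\delta/2$, the number of
pieces is at most $1+2\delta^{-1}\log b\le3\delta^{-1}\log_+b$. A piece
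$I\subset[y,(1+\delta)y]$ has length at most $L=\delta y$. For
$h\in\{f,g\}$, $x\in I$ and $0\le p\le d^2$ we have $L/x\le\delta$, so
\[
L^p\,\frac{\abs{h^{(p)}(x)}}{p!}
\le D\bigl(\delta Ad^{2B}\log_+^Cb\bigr)^p\le K^{d-32p}.
\]
By Lemma~\ref{lem:arc}, one curve suffices for each piece.
\end{proof}

Two further notions from \cite{CM} enter the theorem.

\begin{defn}
Let $\gamma$ be defined on $[a,+\infty[$. A {\bf height control function}
is a map $\varphi\colon[1,+\infty[\,\to[a,+\infty[$ such that
$x\le\varphi(T)$ whenever $\gamma(x)\in\varGamma(\QQ,T)$. A
{\bf B\'ezout bound} is a function $\cB(x,d)$ such that, for $x\ge a$ and
each integer $d\ge1$, every algebraic curve of degree at most $d$ contains
at most $\cB(x,d)$ points of $\varGamma_{[a,x]}$. For real $t\ge1$ we
write $\cB(x,t)$ for $\cB(x,\lfloor t\rfloor)$.
\end{defn}

In \cite{CM} the curve is also assumed to be transcendental. This matters
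only for the finiteness of $\cB$, so we leave it out of the statement.

\begin{thm}\label{thm:main}
Let $\gamma\colon[a,+\infty[\,\to\RR^2$ be slow with data $A,B,C,D$, with
height control function $\varphi$ and B\'ezout bound $\cB$. Put
$\alpha=3A\max(8,\lceil D\rceil)^{32}$.
\begin{enumerate}
\item[(i)] For all $T\ge1$,
\[
\#\varGamma(\QQ,T)\le
\alpha\log_+^{2B}(T)\,\log_+^{C+1}(\varphi(T))\,\cB(\varphi(T),\log_+T).
\]
\item[(ii)] For all $T\ge1$ and $N>1$, with
$\alpha_N=\alpha\max(1,1/\log N)^{C+1}$,
\[
\#\varGamma_{[N,+\infty[}(\QQ,T)\le
\alpha_N\log_+^{2B}(T)\,\log^{C+1}(\varphi(T))\,\cB(\varphi(T),\log_+T).
\]
\item[(iii)] The curve $\varGamma$ has finite order if, for some $M>0$ and
some polynomial $Q$, either $\varphi(T)=O(T^M)$ and
$\cB(x,d)\le Q(\log x,d)$, or $\varphi(T)=O(\log_+^MT)$ and
$\cB(x,d)\le Q(x,d)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $d=\lfloor\log_+T\rfloor$, $K=\max(8,\lceil D\rceil)$ and
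$b=\varphi(T)$. Then $T<e^{d+1}\le e^{2d}\le K^d$, so
$\varGamma(\QQ,T)\subset\varGamma_{[a,b]}(\QQ,K^d)$. By
Proposition~\ref{prop:cover}, the latter set is covered by at most
$\alpha d^{2B}\log_+^{C+1}b$ algebraic curves of degree at most $d$. Each
contains at most $\cB(b,d)$ of its points, which proves (i).

In (ii), the left-hand side is zero if $\varphi(T)<N$. Otherwise
$\log_+\varphi(T)\le\max(1,1/\log N)\log\varphi(T)$, and we apply (i).
Under either hypothesis of (iii), each factor in (i) is at most a constant
times a power of $\log_+T$.
\end{proof}

\begin{remark}
By Remark~\ref{rem:def}, part (ii) with $D=1$ and $N=e^C$ implies
\eqref{eq:CM}, with a constant depending only on $A$ and $C$. Together
with (iii), this is all of \cite[Theorem~2.20]{CM}.

When $C=0$, the value $e^C=1$ lies outside the parameter intervals allowed
in \cite{CM}, and one takes any $N>1$ instead. The choice $N=a$ covers the
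whole curve, and then the factor $1/\log a$ cannot be avoided. Indeed, let
$\gamma(x)=(t,\sin t)$ with $t=1/a-1/x$. Cauchy's inequalities on the disc
of centre $x$ and radius $x/2$ show that $\gamma$ is slow with data
$8,0,0,1$. Its only rational point is $\gamma(a)$, by Lindemann's theorem,
so $\varphi(T)=a$ and $\cB(a,d)=1$ are admissible.
\end{remark}

\begin{remark}
The price of the short proof is a large numerical constant. For fixed $d$,
Proposition~\ref{prop:cover} covers the points of height at most $T$ of a
fixed arc by $O(T^{32/d})$ curves, where determinants give
$O(T^{8/(d+3)})$. For $d\approx\log T$ both powers of $T$ are bounded, so
only $\alpha$ is affected.
\end{remark}

A variant of \eqref{eq:CM} is obtained in \cite[Remark~2.22]{CM} by going
through the determinant estimates again, under the assumption that $f$
minus its limit, and all the derivatives of $f$, gain a factor $x^{-E}$.
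The assumption on $f$ itself is enough, and no estimate has to be redone.

\begin{cor}
In Theorem~\ref{thm:main}, suppose also that $\abs{f(x)-u}\le Dx^{-E}$ for
all $x\ge a$, where $u\in\RR$ and $E>0$. Then there is
$\alpha'=\alpha'(A,C,D,E)$ such that, for all $T\ge1$,
\[
\#\varGamma(\QQ,T)\le
\alpha'\log_+^{2B+C}(T)\,\log_+(\varphi(T))\,\cB(\varphi(T),\log_+T).
\]
\end{cor}

\begin{proof}
For $x>x_T=(2DT^2)^{1/E}$ we have $\abs{f(x)-u}<1/(2T^2)$. Distinct
rational numbers of height at most $T$ differ by at least $1/T^2$. So the
points of $\varGamma(\QQ,T)$ with a parameter beyond $x_T$ lie on one
vertical line. The other points, if any, are covered as in the proof of
Theorem~\ref{thm:main}, now with $b=\min(\varphi(T),x_T)$. It remains to
note that $\log_+^{C+1}b\le\log_+^C(x_T)\log_+\varphi(T)$, and that
$\log_+x_T/\log_+T$ is bounded in terms of $D$ and $E$.
\end{proof}

The case $f(x)=1/x$ is the one applied to graphs in
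\cite[Proposition~3.8]{CM}.

\section{Two examples.}

We now prove Propositions~\ref{prop:spiral} and~\ref{prop:euler}. Both
curves are unbounded, but Proposition~\ref{prop:cover} applies to them
directly, because it allows $D$ to grow like $T$. The improvement from $9$
to $3$ is not due to Lemma~\ref{lem:arc}. It comes from taking $B=0$ and
from the following theorem of Tijdeman~\cite{Ti}: if a sum
$\sum_{j=1}^nc_je^{\lambda_jt}$, with $c_j,\lambda_j\in\CC$ and
$\abs{\lambda_j}\le\Delta$, is not identically zero, then it has at most
$3n+4R\Delta$ zeros in any disc of radius $R$.

Fix $T\ge1$, and put $d=\lfloor\log_+T\rfloor$, $\tau=\log(2T)$ and
$A=\abs{1+i\omega}$. Then $2T\le16^d$. The substitution $x=e^{\tau-t}$
takes $[-\tau,\tau]$ onto $[1,4T^2]$. For
$\lambda\in\{1,\,i\omega,\,1+i\omega\}$ it turns $e^{\lambda t}$ into
$h(x)=e^{\lambda\tau}x^{-\lambda}$, and for $x\ge1$,
\begin{equation}\label{eq:power}
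\frac{\abs{h^{(p)}(x)}}{p!}
\le\frac{2T}{x^p}\prod_{j=0}^{p-1}\frac{\abs{\lambda+j}}{1+j}
\le2T\Bigl(\frac Ax\Bigr)^p .
\end{equation}
Implied constants below depend only on the curve.

\subsection{Logarithmic spirals.}
Here the coordinates are the real and imaginary parts of $e^{\lambda t}$,
with $\lambda=1+i\omega$.

\begin{proof}[Proof of Proposition~\ref{prop:spiral}]
A point of $\mathbb S_\omega(\QQ,T)$ has modulus $e^t$ between $1/T$ and
$2T$, so $\abs t\le\tau$. By \eqref{eq:power}, this part of the spiral is
slow in the variable $x$, with data $A,0,0,2T$.
Proposition~\ref{prop:cover}, with $K=16$, covers
$\mathbb S_\omega(\QQ,T)$ by $O(\log_+T)$ algebraic curves of degree at
most $d$.

Write an equation of such a curve as a polynomial in $X+iY$ and $X-iY$. On
the spiral it becomes a nontrivial linear combination of the functions
$e^{(j\lambda+l\bar\lambda)t}$ with $j+l\le d$. The exponents are distinct
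because $\omega\ne0$, so the combination is not identically zero. By
Tijdeman's theorem it has $O(d^2+d\tau)=O(\log_+^2T)$ zeros in
$[-\tau,\tau]$.
\end{proof}

\subsection{Graphs of solutions of Euler equations.}
The graph of a nonzero solution is parametrized by
$t\mapsto(e^t,\operatorname{Re}(ce^{i\omega t}))$ for some nonzero
$c\in\CC$.

\begin{proof}[Proof of Proposition~\ref{prop:euler}]
Again $\abs t\le\tau$ at every rational point of height at most $T$. Put
$m=\lceil\abs c\rceil$. By \eqref{eq:power}, this part of the graph is slow
in $x$ with data $A,0,0,2mT$. Proposition~\ref{prop:cover}, with $K=16m$,
covers these points by $O(\log_+T)$ algebraic curves $P=0$ of degree at
most $d$.

On the graph, $P$ is a linear combination of the functions
$e^{(j+il\omega)t}$ with $0\le j\le d$ and $\abs l\le d$. It is not
identically zero. Otherwise $P$ would have infinitely many zeros on each
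line $Y=v$ with $\abs v\le\abs c$, and would be the zero polynomial.
Tijdeman's theorem again leaves $O(\log_+^2T)$ zeros in $[-\tau,\tau]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN} G.~Binyamini, O.~Carmon and D.~Novikov,
\emph{Logarithmic--exponential preparation in sharply o-minimal
structures}, arXiv:2609.20668.

\bibitem{BNZ} G.~Binyamini, D.~Novikov and B.~Zak,
\emph{Wilkie's conjecture for Pfaffian structures},
Ann. of Math. (2) \textbf{199} (2024), 795--821.

\bibitem{BL} T.~F. Bloom and J.~D. Lichtman,
\emph{The Bombieri--Pila determinant method}, arXiv:2312.12890.

\bibitem{BP} E.~Bombieri and J.~Pila,
\emph{The number of integral points on arcs and ovals},
Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{CM} G.~Comte and C.~Miller,
\emph{Points of bounded height on oscillatory sets},
Q. J. Math. \textbf{68} (2017), 1261--1287. Statements are cited from
arXiv:1601.03033.

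\bibitem{GL} A.~O. Gelfond and Yu.~V. Linnik,
\emph{Elementary methods in the analytic theory of numbers},
Pergamon Press, Oxford, 1966.

\bibitem{Ha} P.~Habegger,
\emph{Diophantine approximations on definable sets},
Selecta Math. (N.S.) \textbf{24} (2018), 1633--1675.

\bibitem{Ma} D.~Masser,
\emph{Rational values of the Riemann zeta function},
J. Number Theory \textbf{131} (2011), 2037--2046.

\bibitem{Pi} J.~Pila,
\emph{Mild parameterization and the rational points of a Pfaff curve},
Comment. Math. Univ. St. Pauli \textbf{55} (2006), 1--8.

\bibitem{PW} J.~Pila and A.~J. Wilkie,
\emph{The rational points of a definable set},
Duke Math. J. \textbf{133} (2006), 591--616.

\bibitem{Su} A.~Surroca,
\emph{Valeurs alg\'ebriques de fonctions transcendantes},
Int. Math. Res. Not. (2006), Art. ID 16834.

\bibitem{Ti} R.~Tijdeman,
\emph{On the number of zeros of general exponential polynomials},
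Indag. Math. \textbf{33} (1971), 1--7.

\bibitem{Wa} M.~Waldschmidt,
\emph{P\'olya's theorem by Schneider's method},
Acta Math. Acad. Sci. Hungar. \textbf{31} (1978), 21--25.

\bibitem{Wi} A.~J. Wilkie,
\emph{Rational points on definable sets}, in: O-minimality and Diophantine
geometry, London Math. Soc. Lecture Note Ser. \textbf{421}, Cambridge
Univ. Press, 2015, 41--65.

\end{thebibliography}

\end{document}
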